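# Good reduction of A‑motives is detected at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mornev proved that a Drinfeld module of finite residual characteristic has good reduction if and only if its ∞‑adic Tate module is unramified. He left the case of pure $A$‑motives open. We prove the criterion for all pure $A$‑motives over arbitrary discretely valued fields. We deduce it from an exact formula for the discriminant of the maximal model in terms of the action of inertia; this formula also holds in infinite residual characteristic. Over finitely generated fields we go beyond purity: a semisimple $A$‑motive of finite residual characteristic has good reduction at a divisorial valuation if and only if its isocrystal at ∞ does. Examples show that neither semisimplicity nor the hypothesis on the field can be dropped.

## 1. Introduction

### 1.1 Setting

Let $F$ be a global function field over $\mathbb F_q$, let $\infty$ be a place of $F$, and let $A$ be the ring of elements regular outside $\infty$. For an $\mathbb F_q$‑algebra $C$ put $A_C=A\otimes_{\mathbb F_q}C$. The letter $\sigma$ denotes the endomorphism that is the $q$‑Frobenius on $C$ and the identity on the coefficients. A $\sigma$‑semilinear map $\tau:X\to X$ has a linearization $\tau^{\rm lin}:\sigma^*X\to X$.

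Let $K\supset\mathbb F_q$ be a field with a valuation $v:K^\times\twoheadrightarrow\mathbb Z$, valuation ring $R$, uniformizer $\pi$ and residue field $k$. We do not assume that $K$ is complete, and $k$ is arbitrary. Extend $v$ to a separable closure $K^s$. Let $R^s$ be its valuation ring, $I$ the inertia group, and $R^{sh}=(R^s)^I$ the strict henselization of $R$.

A *motive* will mean a projective $A_K$‑module $M$ of finite constant rank $r>0$, together with a semilinear map $\tau$ on $M_\eta=M\otimes\operatorname{Frac}(A_K)$ whose linearization is bijective.

* It is a *$\tau$‑sheaf* if $\tau M\subset M$.
* It is an *$A$‑motive* of characteristic $\iota:A\to K$ if $\tau^{\rm lin}$ is an isomorphism $\sigma^*M\to M$ off the graph of $\iota$. Effectivity is not required. The residual characteristic is *finite* if $\iota(A)\subset R$.
* It has *good reduction* if $M=\mathcal M[1/\pi]$ for a finite projective $A_R$‑module $\mathcal M$ such that $\tau^{\rm lin}$ is an isomorphism $\sigma^*\mathcal M\to\mathcal M$ at the generic points of the special fibre.

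For $\tau$‑sheaves this is Gardeyn's notion of good reduction. For $A$‑motives of finite residual characteristic it says that $M$ extends to an $A$‑motive over $R$. For the motive of a Drinfeld module of finite residual characteristic it is equivalent to good reduction of the Drinfeld module [G1, Theorem 8.1].

Every motive has a maximal model $\mathcal M$ (see §2). The *discriminant exponent* $\delta(M)\geq 0$ is the order of vanishing of $\det\tau^{\rm lin}$ on $\mathcal M$ along the special fibre, averaged over its components if there are several. It is zero exactly when $M$ has good reduction.

Let $x$ be a place of $F$, of degree $d$ and with uniformizer $\varpi$. Fix a nonconstant $z\in F$ whose only zero is $x$. Put
$$\mathcal B_C=C\widehat\otimes F_x=F\otimes_{\mathbb F_q(z)}C((z)),\qquad M_x=M\otimes_{A_K}\mathcal B_K=M_\eta\otimes_{K(z)}K((z)).$$
Following [M1], the isocrystal $M_x$ is *pure of slope* $\lambda$ if it has a lattice $\Lambda$ such that $\tau^{hd}\Lambda$ generates $\varpi^a\Lambda$, where $h>0$ and $a/h=\lambda$. Its *Tate module* is then
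$$T_x(M)=\operatorname{Hom}_\tau(N_\lambda,\ M\otimes_{A_K}\mathcal B_{K^s}),$$
where $N_\lambda$ is the simple $\mathcal B_{\overline{\mathbb F}_q}$‑isocrystal of slope $\lambda$. This is a representation of the Weil group, and $I$ acts on it through $K^s$. The motive $M$ is called *pure* if $M_\infty$ is pure.

The isocrystal $M_x$ has *good reduction* if it is the base change of a finite projective $\mathcal B_R$‑module with a semilinear $\tau$ such that $\tau^{\rm lin}$ is bijective. If we only require $\tau^{\rm lin}$ to be injective modulo $\pi$, we speak of *nondegenerate reduction*.

### 1.2 Previous results

At finite places different from the residual characteristic, the Néron–Ogg–Shafarevich criterion is due to Takahashi [Ta] for Drinfeld modules and to Gardeyn [G1] for $\tau$‑sheaves. Gazda [Ga, Proposition 4.49] treats non‑effective $A$‑motives over local fields. Caruso and Gazda [CG] compute the Euler factor of the inertia invariants from the maximal model. At a finite residual characteristic there is the local shtuka criterion of Hartl and Hüsken [HH].

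At $\infty$, the best result known to me is the following.

> **Theorem (Mornev [M1]).** Let $M$ be the motive of a Drinfeld module of finite residual characteristic. Then $M$ has good reduction $\iff$ $M_\infty$ has good reduction $\iff$ $T_\infty(M)$ is unramified.

The proof uses Tate uniformization. In [M1, §1.6] Mornev raises the case of pure $A$‑motives. He outlines an approach conditional on two properties of Gardeyn's semistable filtration that were known only for Drinfeld modules. The later papers [M2, MP] on local monodromy concern finite places.

### 1.3 New results

**Theorem A.** *Let $M$ be a pure $A$‑motive of finite residual characteristic. The following are equivalent:*

1. *$M$ has good reduction;*
2. *$M_\infty$ has good reduction;*
3. *$T_\infty(M)$ is unramified.*

*In particular, $M$ has potentially good reduction if and only if $I$ acts on $T_\infty(M)$ through a finite quotient. For any reduction type, the special fibre of the maximal model computes the inertia invariants:*
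$$T_\infty(M)^I\cong\operatorname{Hom}_\tau(N_\lambda,\ \mathcal M\otimes_{A_R}\mathcal B_{k^s}).$$

The action of inertia also determines how bad the reduction is. For a continuous representation $V$ of $I$ of dimension $n$ over $\mathbb F_q((z))$, put
$$\mathfrak D(V)=\big(V\otimes_{\mathbb F_q((z))}R^s((z))\big)^I.$$
Say that $V$ has *finite height* if $\mathfrak D(V)$ is free of rank $n$ over $R^{sh}((z))$ and the determinant $\Delta=\sum\Delta_iz^i$ of a basis of $\mathfrak D(V)$, relative to a basis of $V$, is nonzero. In that case set
$$\mu(V)=\frac1n\,\inf_i v(\Delta_i).$$
This number does not depend on the two bases.

**Theorem B.** *Let $M$ be a $\tau$‑sheaf of rank $r$ and let $x$ be any place at which $M_x$ is pure. No condition is imposed on the residual characteristic. Then $T_x(M)$ has finite height and*
$$\boxed{\ \delta(M)=(q-1)\,r\,\mu\big(T_x(M)\big).\ }$$
*Moreover, $M$ has good reduction $\iff\mu(T_x(M))=0\iff M_x$ has nondegenerate reduction. The same holds for $x=\infty$ and every $M$ as in Theorem A.*

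Thus $\mu(T_x(M))$ is independent of $x$, with $x=\infty$ included.

In infinite residual characteristic, the condition $\mu=0$ is the correct replacement for unramifiedness. For example, take the Carlitz motive $\tau e=(t-\theta)e$ with $\theta=\pi^{1-q}$. It has a good model generated by $\pi e$. But its $\infty$‑adic Tate module is ramified, because its splitting field contains a root of $y^q-y=\theta$.

For non‑pure motives we prove an analogue at $\infty$ of de Jong's criterion for abelian varieties [dJ]. Call $M$ *semisimple* if $M_\eta$ is a direct sum of simple objects. This holds if $M$ is isogenous to a direct sum of simple $A$‑motives.

**Theorem C.** *Suppose that $K$ is finitely generated and $v$ is divisorial, that is, $R$ is essentially of finite type over $\mathbb F_q$. For example, $K$ may be a global field.*

1. *Let $M$ be any motive and $x$ any place. If $M_x$ has good reduction over $R$, or merely over its completion, then every simple subquotient of $M$ has good reduction.*
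2. *A semisimple $A$‑motive of finite residual characteristic, pure or not, has good reduction if and only if $M_\infty$ has good reduction.*

In §6 we show that part 2 fails for non‑semisimple motives over global fields and for simple motives over local fields. We also show that $M_\infty$ cannot be replaced by the Tate modules of its pure constituents.

**Methods and credit.** We use neither uniformization nor semistable filtrations. Maximal models are due to Gardeyn [G2], and their comparison with completions at finite places underlies [G1, Ga, HH]. The module $\mathfrak D(V)$ is modelled on Fontaine's modules of finite height [Fo]. The reduction to slope zero by a constant twist comes from [M1, §8.3]. Theorem C uses the finiteness property of Cartier operators found by Christol [Ch] and Anderson [An], and a scalar extension argument as in Stalder [St].

## 2. Maximal lattices

A *$\tau$‑space* over a field with an endomorphism $\sigma$ is a finite‑dimensional vector space with a semilinear $\tau$ such that $\tau^{\rm lin}$ is bijective. By a dimension count, $\tau$‑stable subspaces and the quotients by them are again $\tau$‑spaces.

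Let $\mathcal O$ be a discrete valuation ring with uniformizer $\pi$ and an endomorphism $\sigma$ such that $\sigma(\pi)=\pi^q$. For a $\tau$‑space $H$ over $\mathcal O[1/\pi]$ put
$$H^+=\{h\in H:\ \text{the sequence }(\tau^nh)_{n\ge0}\text{ is }\pi\text{-adically bounded}\}.$$

**Lemma 2.1.** *$H^+$ is the largest $\tau$‑stable $\mathcal O$‑lattice in $H$. If a lattice $\Lambda$ is generated by $\tau\Lambda$, then $\Lambda=H^+$.*

*Proof.* Let $\Lambda$ be a lattice and let $w(h)=\max\{j:h\in\pi^j\Lambda\}$. The matrix of $\tau$ is invertible, so there is an integer $c\geq0$ with
$$|w(\tau h)-q\,w(h)|\le c\qquad(h\ne0).$$
If $w(h)\ge c$, then $w(\tau h)\ge c$. If $w(h)<-c$, then $w(\tau h)<w(h)$. Hence $\pi^c\Lambda\subset H^+\subset\pi^{-c}\Lambda$, and $H^+$ is a lattice. It is clearly $\tau$‑stable and contains every $\tau$‑stable lattice. If $\tau\Lambda$ generates $\Lambda$, we may take $c=0$. ∎

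Let $\operatorname{disc}H$ be the valuation of $\det\tau^{\rm lin}$ on $H^+$. Call $H$ *good* if $\operatorname{disc}H=0$. Equivalently, some lattice is generated by its image under $\tau$. Direct sums of good spaces are good.

The next lemma shows that passing to formal power series at a single place loses no information about reduction.

**Lemma 2.2.** *Let $R\subset R'$ be an extension of discrete valuation rings with the same uniformizer and with separable residue extension $k'/k$. Put $\mathcal O=R[z]_{(\pi)}$ and $\mathcal O'=R'[[z]]_{(\pi)}$. For a $\tau$‑space $H$ over $K(z)$, put $H'=H\otimes_{\mathcal O}\mathcal O'$. Then*
$$(H')^+=H^+\otimes_{\mathcal O}\mathcal O'.$$
*In particular $\operatorname{disc}H'=\operatorname{disc}H$.*

*Proof.* The residue fields of $\mathcal O$ and $\mathcal O'$ are $\kappa=k(z)$ and $\kappa'=k'((z))$. We first show:

$(*)$ If $y_1,\dots,y_m\in\kappa'$ are linearly independent over $\kappa$, then so are $\sigma y_1,\dots,\sigma y_m$.

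Let $(b_j)$ be a basis of $k$ over $k^q$. It is also a basis of $\kappa$ over $\sigma\kappa=k^q(z)$. By separability it is linearly independent over $k'^q$. Comparing coefficients, it is linearly independent over $\sigma\kappa'=k'^q((z))$. Suppose that $\sum_i a_i\sigma(y_i)=0$ with $a_i\in\kappa$, and write $a_i=\sum_j b_j\sigma(a_{ij})$. Then $\sum_i a_{ij}y_i=0$ for every $j$, so all $a_{ij}$ vanish. This proves $(*)$.

The inclusion $H^+\otimes\mathcal O'\subset(H')^+$ follows from Lemma 2.1. For the converse, choose $y_i\in\mathcal O'$ lifting a $\kappa$‑basis of $\kappa'$. These elements generate every $\mathcal O'/\pi^a$ over $\mathcal O$. Hence, modulo $H^+\otimes\mathcal O'$, any element of $(H')^+$ is a finite sum $h=\sum y_ih_i$ with $h_i\in H$. This sum again lies in $(H')^+$.

Let $w$ be the valuation on $H'$ defined by a basis of $H$. By $(*)$, the residues of the $\sigma^n(y_i)$ are linearly independent over $\kappa$ for each $n$. Therefore
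$$w(\tau^nh)=w\Big(\sum_i\sigma^n(y_i)\,\tau^nh_i\Big)=\min_i w(\tau^nh_i).$$
The left side is bounded below, so every $h_i$ lies in $H^+$. ∎

We will twice use the following standard gluing fact [B2, VII §4]. Over a regular domain of dimension two, prescribe a lattice in a fixed vector space at each prime of height one, with almost all of them coming from one fixed free module. Then their intersection is a finitely generated reflexive module with the prescribed localizations. In particular it is projective.

**The maximal model.** Let $M$ be a motive, and regard $M_\eta$ as a $\tau$‑space over $K(z)$. The lattice $M_\eta^+$ is stable under $F$, because $F$ commutes with $\tau$. It is therefore a lattice over $F\otimes_{\mathbb F_q(z)}R[z]_{(\pi)}$. This ring is the semilocalization of $A_R$ at the generic points of the special fibre. By gluing on each component of $\operatorname{Spec}A_R$,
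$$\mathcal M=M\cap M_\eta^+$$
is a finite projective $A_R$‑module with $\mathcal M[1/\pi]=M$. This is the maximal model, and it does not depend on $z$. The components of the special fibre all have the same degree over $k(z)$, so
$$\operatorname{disc}M_\eta=[F:\mathbb F_q(z)]\cdot\delta(M).\tag{1}$$
By Lemma 2.1, $M$ has good reduction if and only if $M_\eta$ is good, that is, if and only if $\delta(M)=0$.

For $R'$ as in Lemma 2.2, put $\mathcal M_{x,R'}=\mathcal M\otimes_{A_R}\mathcal B_{R'}$. This is a finite free module over the principal ideal domain $R'((z))$. Lemma 2.2 gives
$$(\mathcal M_{x,R'})_{(\pi)}=\big(M_\eta\otimes_{K(z)}\operatorname{Frac}R'[[z]]\big)^+.\tag{2}$$

**Lemma 2.3.**

(a) *If $M$ is a $\tau$‑sheaf, then $\tau$ preserves $\mathcal M_{x,R'}$.*

(b) *If $M$ is an $A$‑motive of finite residual characteristic, then $\tau$ preserves $\mathcal M_{\infty,R'}$ and $\tau^{\rm lin}$ is bijective on $\mathcal M_{\infty,R'}[1/\pi]$. If in addition $M$ has good reduction, then so does $M_\infty$.*

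*Proof.* In case (a), $\tau$ preserves $\mathcal M=M\cap M_\eta^+$.

In case (b) we have $t=1/z\in A$, and $\tau^{\rm lin}$ is an isomorphism on $M$ after inverting $t-\iota(t)=z^{-1}(1-\iota(t)z)$. This element is a unit of $R((z))$. Hence $\tau$ preserves $\mathcal M_{\infty,R'}[1/\pi]$, and $\tau^{\rm lin}$ is bijective there. By (2), $\tau$ also preserves the localization at $(\pi)$. It therefore preserves the intersection of these two modules, which is $\mathcal M_{\infty,R'}$. If $\delta(M)=0$, then $\det\tau^{\rm lin}$ is a unit at $(\pi)$ too, so $\mathcal M_{\infty,R}$ is a good model of $M_\infty$. ∎

## 3. Recovering the maximal lattice from inertia

In this section $R$ is strictly henselian, so that $I=\operatorname{Gal}(K^s/K)$. Put $S=R[[z]]$ and $E=\operatorname{Frac}S\subset K((z))$.

For $f=\sum f_iz^i\in R^s((z))$ put $v(f)=\inf_i v(f_i)$. Then $v(fg)=v(f)+v(g)$, because $v$ is the limit as $\varepsilon\to0^+$ of the Gauss valuations $\min_i(v(f_i)+\varepsilon i)$. Also $v(\sigma f)=q\,v(f)$, and on $S$ the function $v$ is the $\pi$‑adic valuation.

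A $\tau$‑space $D$ over $K((z))$ is *étale* if it has a $K[[z]]$‑lattice $D_0$ generated by $\tau D_0$. We use the following form of the Lang–Katz theorem [M1, §3.3]. The module $T=(D_0\otimes K^s[[z]])^\tau$ is free over $\mathbb F_q[[z]]$, it carries a continuous action of $I$, and
$$T\otimes_{\mathbb F_q[[z]]}K^s[[z]]=D_0\otimes_{K[[z]]}K^s[[z]].\tag{3}$$

**Proposition 3.1.** *Let $N$ be a free $R((z))$‑module of rank $n$ with a semilinear map $\tau:N\to N$. Suppose that $D=N\otimes K((z))$ is an étale $\tau$‑space. Put $H=N\otimes E$ and $V=(D\otimes K^s((z)))^\tau$.*

(a) *$V$ has finite height, and $\operatorname{disc}H=(q-1)\,n\,\mu(V)$.*

(b) *Suppose that $N_{(\pi)}=H^+$ and that $\tau^{\rm lin}$ is bijective on $N[1/\pi]$. Then $\mathfrak D(V)=N$, and the natural maps*
$$(N/\pi N)^\tau\longleftarrow N^\tau\longrightarrow V^I$$
*are bijective. If moreover $\operatorname{disc}H=0$, then $I$ acts trivially on $V$.*

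*Proof.* Choose $D_0$ and $T$ as above and put $\mathfrak D_0=(T\otimes R^s[[z]])^I$. Then $\mathfrak D(V)=\mathfrak D_0[1/z]$. By (3), all the modules below lie in $D\otimes K^s((z))$.

*Step 1: $\mathfrak D_0$ is free over $S$, of rank at most $n$.*

The module $\mathfrak D_0/z\mathfrak D_0$ embeds in $(T/zT\otimes_{\mathbb F_q}R^s)^I$. The latter is contained in $T/zT\otimes R_1$, where $R_1$ is the integral closure of $R$ in a finite separable extension. So it is finitely generated over $R$. Its rank is at most $n$ by Hilbert's Theorem 90. Thus $\mathfrak D_0/z\mathfrak D_0$ is free over $R$ of rank at most $n$. Since $\mathfrak D_0$ is $z$‑adically separated and has no $z$‑torsion, any lift of a basis is an $S$‑basis of $\mathfrak D_0$.

*Step 2: a submodule of rank $n$.*

The completion of $S_{(z)}$ is $K[[z]]$. Hence $H\cap D_0$ is an $S_{(z)}$‑lattice in $H$ that generates $D_0$. By gluing,
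$$H_0=N[1/\pi]\cap H^+\cap D_0$$
is a free $S$‑module of rank $n$. It is $\tau$‑stable, its localization at $(\pi)$ is $H^+$, and it generates $D_0$.

Let $\mathbf e$ and $\mathbf t$ be bases of $H_0$ and $T$, written as columns. Write $\tau\mathbf e=U\mathbf e$ and $\mathbf e=Y\mathbf t$, with $U\in\mathrm M_n(S)$ and $Y\in\mathrm{GL}_n(K^s[[z]])$. Then $\sigma(Y)=UY$. The coefficient of $z^j$ in this equation reads
$$\sigma(Y_j)=U_0Y_j+\sum_{i=1}^jU_iY_{j-i}.$$
Suppose that $Y_0,\dots,Y_{j-1}$ are integral. If the least valuation $a$ of an entry of $Y_j$ were negative, the equation would give $qa\ge a$, which is false. By induction $Y$ has entries in $R^s[[z]]$. Therefore $H_0\subset\mathfrak D_0$.

*Step 3: proof of (a).*

By Steps 1 and 2, $\mathfrak D_0$ has rank $n$ and lies in $E\cdot H_0=H$. Its localization at $(\pi)$ is a $\tau$‑stable lattice containing $H^+$, so it equals $H^+$.

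Let $\Delta$ be the determinant of a basis of $\mathfrak D_0$ relative to $\mathbf t$. Then $\det Y=h\Delta$, where $h\in S$ is the determinant of the inclusion $H_0\subset\mathfrak D_0$. In particular $\Delta\ne0$, so $V$ has finite height. We have $\sigma(\Delta)=u\Delta$, where $u$ is the determinant of $\tau^{\rm lin}$ on $\mathfrak D_0$. Taking valuations gives
$$(q-1)\,v(\Delta)=v(u)=\operatorname{disc}H.$$

*Step 4: proof of (b).*

Now $H_0[1/z]=N$, and $\det U$ is a unit at every height‑one prime of $S$ other than $(\pi)$. So $\det U\in\pi^{\operatorname{disc}H}S^\times$. From $(\det Y_0)^{q-1}=\det U_0$ we get
$$v(h(0))+v(\Delta(0))=v(\det Y_0)=\frac{\operatorname{disc}H}{q-1}=v(\Delta)\le v(\Delta(0)).$$
Thus $h$ is a unit. Hence $\mathfrak D_0=H_0$ and $\mathfrak D(V)=N$. Taking $\tau$‑invariants gives $V^I=N^\tau$.

The fixed points of $\tau$ on the finite free $R$‑module $H_0/z^jH_0$ are the solutions of a system $y=C\sigma(y)$ whose Jacobian is the identity. By Hensel's lemma they correspond bijectively to the fixed points modulo $\pi$. Passing to the limit over $j$ and inverting $z$ gives $N^\tau\cong(N/\pi N)^\tau$.

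Finally suppose that $\operatorname{disc}H=0$. Then $Y\in\mathrm{GL}_n(R^s[[z]])$. For $\gamma\in I$ write $\gamma\mathbf t=\rho\,\mathbf t$ with $\rho\in\mathrm{GL}_n(\mathbb F_q[[z]])$. Since $\gamma\mathbf e=\mathbf e$, we have $\gamma(Y)\rho=Y$. As $\gamma$ acts trivially on the residue field of $R^s$, reducing the coefficients gives $\rho=1$. ∎

## 4. Proofs of Theorems A and B

Suppose that $M_x$ is pure of slope $\lambda=a/h$, with a lattice $\Lambda$ as in §1.1. Put $b=hd\cdot\operatorname{ord}_x(z)$. Then $\tau^b\Lambda$ generates $z^a\Lambda$ over $K[[z]]$. Let
$$P=\mathbb F_q(z)[X]/(X^b-z^{-a}),$$
with $\tau$ acting as multiplication by $X$. Tensor products with $P$ are taken over $\mathbb F_q(z)$. We need three properties of this twist.

**(P1)** *$M_x\otimes P$ is étale over $K((z))$.* Indeed, the lattice $\Lambda'=\bigoplus_{0\le i<b}\Lambda\otimes X^i$ is generated by $\tau^b\Lambda'$. So $\sum_{0\le i<b}K[[z]]\,\tau^i\Lambda'$ is generated by its image under $\tau$.

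**(P2)** *For a $\tau$‑space $H$ over $\operatorname{Frac}R^{sh}[[z]]$ we have $(H\otimes P)^+=H^+\otimes P$, and hence $\operatorname{disc}(H\otimes P)=b\operatorname{disc}H$.* Indeed, nonzero elements of $\mathbb F_q(z)$ are $\pi$‑adic units. So every power of $\tau$ on $P$ is given by a $\pi$‑adically unimodular matrix.

**(P3)** *There is $m\ge1$ such that*
$$(Z\otimes P)^\tau\cong\operatorname{Hom}_\tau(N_\lambda,Z)^{\oplus m},$$
*naturally for $\mathcal B_{\overline{\mathbb F}_q}$‑modules $Z$ with a semilinear $\tau$.* Indeed, the left side equals $\operatorname{Hom}_\tau(\mathcal B_{\overline{\mathbb F}_q}\otimes P^*,Z)$. On the dual $P^*$ we have $\tau^b=z^a$, so $\mathcal B_{\overline{\mathbb F}_q}\otimes P^*$ is pure of slope $\lambda$. Over a separably closed field, a pure isocrystal of slope $\lambda$ is a direct sum of copies of $N_\lambda$ [M1, §4.3].

In particular, $V=((M\otimes\mathcal B_{K^s})\otimes P)^\tau$ is isomorphic to $T_x(M)^{\oplus m}$ as a representation of $I$. The functor $\mathfrak D$ is additive. So if $V$ has finite height, then so does $T_x(M)$, and $\mu(V)=\mu(T_x(M))$.

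**Proof of Theorem B.** By Lemma 2.3 and (P1), Proposition 3.1(a) applies over $R^{sh}$ to
$$N=\mathcal M_{x,R^{sh}}\otimes P.$$
This module has rank $n=br[F:\mathbb F_q(z)]$, and the associated representation is $V$. By (P2), Lemma 2.2 and (1), the associated space $H$ satisfies
$$\operatorname{disc}H=b\,[F:\mathbb F_q(z)]\,\delta(M).$$
Hence $\delta(M)=(q-1)\,r\,\mu(T_x(M))$. In particular $M$ has good reduction if and only if $\mu(T_x(M))=0$.

If $M$ has good reduction, then $\mathcal M_{x,R}$ is a nondegenerate model of $M_x$, by (2). Conversely, let $N_1$ be any nondegenerate model of $M_x$. Apply Proposition 3.1(a) to $(N_1\otimes_{R((z))}R^{sh}((z)))\otimes P$. The associated representation is again $V$. The associated discriminant is zero, because $\det\tau^{\rm lin}$ is not divisible by $\pi$. Thus $\mu(V)=0$. ∎

**Proof of Theorem A.** The implication 1 ⇒ 2 is Lemma 2.3(b), and 2 ⇒ 1 follows from Theorem B.

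If $I$ acts trivially on $T_\infty(M)$, then $\mathfrak D(T_\infty(M))=T_\infty(M)\otimes R^{sh}((z))$. So $\mu=0$, and Theorem B gives 3 ⇒ 1.

By Lemma 2.3(b), (2) and (P2), the module $N=\mathcal M_{\infty,R^{sh}}\otimes P$ satisfies the hypotheses of Proposition 3.1(b). The last assertion of that proposition gives 1 ⇒ 3. Now consider the natural maps
$$\operatorname{Hom}_\tau(N_\lambda,\mathcal M\otimes\mathcal B_{k^s})\longleftarrow\operatorname{Hom}_\tau(N_\lambda,\mathcal M\otimes\mathcal B_{R^{sh}})\longrightarrow T_\infty(M)^I.$$
By (P3), their $m$‑fold direct sums are the two bijections of Proposition 3.1(b). So both maps are bijective.

The statement on potentially good reduction follows by applying 1 ⇔ 3 over finite extensions of $K$. ∎

## 5. Non‑pure motives: proof of Theorem C

In this section $R$ is essentially of finite type over $\mathbb F_q$. Let $\hat R$ be its completion and $\hat K=\hat R[1/\pi]$. Consider the fields
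$$K(z)\ \subset\ L=\operatorname{Frac}\big(K\otimes_{\mathbb F_q}\mathbb F_q((z))\big)\ \subset\ E=\operatorname{Frac}\hat R[[z]]\ \subset\ \hat K((z)).$$
By Lemma 2.2, good reduction can be tested over $E$. The difficulty is that, without purity, an isomorphism of $\tau$‑spaces over $\hat K((z))$ need not descend to $E$.

### 5.1 Cartier operators

Since $R$ is regular and $\mathbb F_q$ is perfect, $R$ is a localization of a domain $C$ that is étale over a polynomial ring $\mathbb F_q[b_1,\dots,b_m]$. The monomials $b^\alpha$ with $0\le\alpha_i<q$ form a basis of $C$ over $C^q$. The same holds for every localization of $C$, and for $\hat R$ and $\hat K$.

For a $\tau$‑space $D$ over $\hat K((z))$ we therefore have $D=\bigoplus_\alpha b^\alpha\tau(D)$. Define $\psi_\alpha:D\to D$ by
$$y=\sum_\alpha b^\alpha\,\tau(\psi_\alpha y).$$
These maps satisfy $\psi_\alpha(\sigma(f)y)=f\psi_\alpha(y)$. In particular they are $\mathbb F_q((z))$‑linear. On $D=\hat K((z))$ with $\tau=\sigma$, they act coefficientwise and preserve $K$.

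**Lemma 5.1.** *For every finite set $\Sigma\subset K$ there is a finite $\mathbb F_q$‑subspace $W_0\subset K$ containing $1$ such that $\psi_\alpha(sW_0)\subset W_0$ for all $s\in\Sigma$ and all $\alpha$.*

*Proof.* After inverting one element of $C$, we may assume that $\Sigma\subset C$. Choose algebra generators $c_1,\dots,c_l$ of $C$, and let $C_j$ be the span of the monomials of degree at most $j$ in them. Choose $j$ such that $\psi_\alpha(sc^\beta)\in C_j$ for all $\alpha$, all $s\in\Sigma$ and all $\beta$ with $0\le\beta_i<q$.

A monomial of degree at most $2j$ has the form $c^{q\gamma+\beta}$ with such a $\beta$ and with $|\gamma|\le j$. Then
$$\psi_\alpha(sc^{q\gamma+\beta})=c^\gamma\psi_\alpha(sc^\beta)\in C_{2j}.$$
Take $W_0=C_{2j}$. ∎

### 5.2 The key proposition

A *good model* of a $\tau$‑space $D$ over $\hat K((z))$ is the $\hat R((z))$‑span $N$ of a basis of $D$ such that $\tau N$ generates $N$.

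**Proposition 5.2.** *Let $H\ne0$ be a $\tau$‑space over $L$, and let $N$ be a good model of $D=H\otimes_L\hat K((z))$. Then $H\cap N[1/\pi]\neq0$.*

*Proof.* Choose a basis $(e_i)$ of $H$ and write $e_i=\sum_jB_{ij}\tau(e_j)$. Replace $\tau$ by $g^{-1}\tau$ for a suitable nonzero $g\in R\otimes\mathbb F_q((z))$, so that all $B_{ij}$ lie in $K\otimes\mathbb F_q((z))$. This does not affect the conclusion. After this change $N$ is still contained in the $\hat R((z))$‑span of $\tau N$, and that is all we use.

It follows that $N\subset\bigoplus b^\alpha\tau(N)$, so $\psi_\alpha N\subset N$. Let $\Psi_n$ be the set of compositions of $n$ of the operators $\psi_\alpha$. Then
$$\psi(\pi^{-q^n}N)\subset\pi^{-1}N\qquad(\psi\in\Psi_n).\tag{4}$$

Let $|\cdot|$ be the $z$‑adic absolute value on $\hat K((z))$, and let $\|\cdot\|$ be the maximum norm on $D$ in the basis $(e_i)$. Write $e_i=\sum_jB^{(n)}_{ij}\tau^n(e_j)$ and put $a_n=\max_{i,j}|B_{ij}^{(n)}|>0$. For $\psi\in\Psi_n$ and $f\in\hat K((z))$,
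$$\psi(fe_i)=\sum_j\psi\big(fB_{ij}^{(n)}\big)\,e_j.\tag{5}$$
Moreover $\max_{\psi\in\Psi_n}|\psi f|=|f|$, since a nonzero coefficient of $f$ is not killed by every $\psi\in\Psi_n$. Hence
$$\|\psi y\|\le a_n\|y\|\quad(y\in D,\ \psi\in\Psi_n),\qquad\max_{i,\ \psi\in\Psi_n}\|\psi e_i\|=a_n.\tag{6}$$

Choose a finite set $\Sigma\subset K$ whose $\mathbb F_q((z))$‑span contains all $B_{ij}$, and take $W_0$ from Lemma 5.1. By (5) with $n=1$, the space
$$W=\bigoplus_i\big(W_0\otimes\mathbb F_q((z))\big)e_i\subset H$$
is stable under all $\psi_\alpha$. It contains the $e_i$ and is finite‑dimensional over $\mathbb F_q((z))$.

Suppose that $W\cap\pi^{-1}N=0$. The $\mathbb F_q((z))$‑subspace $\pi^{-1}N$ is closed in $D$, so the distance to it is a norm on $W$. All norms on a finite‑dimensional space over a complete field are equivalent. So there is $\varepsilon>0$ with
$$\operatorname{dist}(w,\pi^{-1}N)\ge\varepsilon\|w\|\qquad(w\in W).$$

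The module $N[1/\pi]$ is dense in $D$. We can therefore choose $n$ and $y_i\in\pi^{-q^n}N$ with $\|e_i-y_i\|<\varepsilon$ for all $i$. For every $i$ and every $\psi\in\Psi_n$, (4) and (6) give
$$\varepsilon\|\psi e_i\|\le\operatorname{dist}(\psi e_i,\pi^{-1}N)\le\|\psi(e_i-y_i)\|<\varepsilon a_n.$$
This contradicts the equality in (6). ∎

**Corollary 5.3.** *Let $H$ be a $\tau$‑space over $L$ such that $H\otimes\hat K((z))$ has a good model. Then every simple subquotient of $H$ becomes good over $E$.*

*Proof.* We use induction on $\dim H$. Let $N$ be the good model. Since $L\subset E$, the intersection $H\cap EN$ is a $\tau$‑stable $L$‑subspace of $H$. It is nonzero by Proposition 5.2. Choose a simple $\tau$‑subspace $H_1$ of it, and put $N_1=N\cap EH_1$.

The submodule $N_1$ is $\tau$‑stable and saturated, and it spans $EH_1=H_1\otimes_LE$. Both $N_1$ and $N/N_1$ are free over $\hat R((z))$. The determinants of $\tau^{\rm lin}$ on them multiply to a unit, so both are units. Thus $H_1\otimes_LE$ is good, and $N/N_1$ is a good model of $(H/H_1)\otimes\hat K((z))$. Apply the induction hypothesis to $H/H_1$. ∎

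### 5.3 Conclusion of the proof

**Lemma 5.4.** *If $H$ is a semisimple $\tau$‑space over $K(z)$, then $H\otimes_{K(z)}L$ is semisimple.*

*Proof.* We may assume that $H$ is simple. Its endomorphism ring $\mathcal E$ is a division algebra over $K(z)^\sigma=\mathbb F_q(z)$. It is finite‑dimensional, because $\tau$‑invariant vectors that are independent over the fixed field remain independent over $K(z)$.

The extension $\mathbb F_q((z))/\mathbb F_q(z)$ is separable, so $\mathcal E\otimes\mathbb F_q((z))$ is a semisimple algebra. The submodules of a scalar extension of a simple module correspond to the one‑sided ideals of the scalar extension of its commutant [B1, §12]. Hence
$$H'=H\otimes_{\mathbb F_q(z)}\mathbb F_q((z))$$
is semisimple as a module with $\tau$‑action over $K(z)\otimes_{\mathbb F_q(z)}\mathbb F_q((z))$.

This ring is a domain with fraction field $L$. So a $\tau$‑stable subspace of $H\otimes L$ is spanned by its intersection with $H'$. A $\tau$‑stable complement to that intersection spans a $\tau$‑stable complement to the subspace. ∎

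**Proof of Theorem C.** Restricting scalars, the hypothesis of part 1 gives a good model of $M_\eta\otimes_{K(z)}\hat K((z))$.

Let $H$ be the generic fibre of a simple subquotient of $M$. As a $\tau$‑space over $K(z)$ it is semisimple, because its socle is nonzero and stable under $F$. By Lemma 5.4, $H\otimes L$ is a direct sum of simple subquotients of $M_\eta\otimes L$. By Corollary 5.3, $H\otimes E$ is good. By Lemma 2.2, $H$ is good. This proves part 1.

Part 2 follows from part 1 and Lemma 2.3(b). ∎

## 6. The hypotheses are needed

Take $A=\mathbb F_q[t]$, $z=1/t$ and $\iota(t)=0$. Put $S=R[[z]]$ and $E=\operatorname{Frac}S$. In each example $M=K[t]e_1\oplus K[t]e_2$, and $\tau$ has a matrix over $K[z]$ with determinant $z$. So $M$ is an $A$‑motive of finite residual characteristic. Multiplying $\tau$ by $t^3$ makes the examples effective without changing their properties.

**Lemma 6.1.** *Suppose that a $\tau$‑space $H$ over $E$ has a basis $f,e$ with*
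$$\tau f=af,\qquad\tau e=bf+a'e,\qquad v(a)=v(a')=0,\quad v(b)=-1.$$
*Then $H$ is not good, and $Ef$ is its only $\tau$‑stable line.*

*Proof.* Suppose that $H$ is good. Then $H^+$ induces $\tau$‑stable lattices in $Ef$ and $H/Ef$ on which the determinants of $\tau^{\rm lin}$ are units. By Lemma 2.1 these lattices are generated by $f$ and by the class of $e$. So $H^+$ has a basis $f,\ e+hf$ with $h\in E$, and $\tau$‑stability requires
$$v\big(b+a\sigma(h)-a'h\big)\ge0.$$
But this valuation equals $-1$ if $v(h)\ge0$, and equals $q\,v(h)$ if $v(h)<0$. So $H$ is not good. A second stable line would make $H$ a direct sum of two good spaces. ∎

**Example 6.2 (semisimplicity is needed).** Let $K=\mathbb F_q(\pi)$ and
$$\tau e_1=ze_1,\qquad\tau e_2=\pi^{-1}e_1+e_2.$$
This matrix appears in [M1, §8.1]. By Lemmas 6.1 and 2.2, $M$ has bad reduction. On the other hand, $\tau$ fixes $e_2+\big(\sum_{n\ge0}\pi^{-q^n}z^n\big)e_1$. So $M_\infty$ is a direct sum of two isocrystals of good reduction.

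**Example 6.3 (Theorem C fails over local fields).** Let $K=\mathbb F_q((\pi))$. For $u\in\pi S$ put
$$G(u)=\frac{\sigma u}{1+\pi^{-1}\sigma u}.$$
The denominator is a unit of $S$, and $G(u)-G(u')$ is a unit times $\sigma(u-u')$. Hence
$$u\longmapsto\pi z+z^{-1}\big(G(u)-G(u)(0)\big)$$
is a $\pi$‑adic contraction of $\pi S$. Let $u$ be its fixed point, and put $c=\pi z^2-G(u)(0)\in R[z]$. Then
$$zu-c=G(u).\tag{7}$$
Define
$$\tau e_1=ze_1+zc\,e_2,\qquad\tau e_2=\pi^{-1}e_1+(1+\pi^{-1}c)\,e_2.$$
Put $f=e_1+zu\,e_2$ and $\epsilon=1+\pi^{-1}\sigma u\in S^\times$. Equation (7) gives
$$\tau f=z\epsilon f,\qquad\tau e_2=\pi^{-1}f+\epsilon^{-1}e_2.$$
So $M$ has bad reduction by Lemma 6.1.

The equation $h=\epsilon\pi^{-1}+z\epsilon^2\sigma(h)$ has a solution in $K[[z]]$, by $z$‑adic iteration. In the basis $f,\ e_2+hf$ the matrix of $\tau$ is $\operatorname{diag}(z\epsilon,\epsilon^{-1})$. So $M_\infty$ has good reduction.

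It remains to see that $M$ is simple. Otherwise Lemma 6.1 forces $u\in K(z)$. Since $G(u)$ is a Möbius transform of $\sigma u$, equation (7) shows that $zu-c$ and $u$ have the same degree as maps of $\mathbb P^1$. They also have the same finite poles, say $m$ of them counted with multiplicity. There are two cases.

* If $u$ is finite at $z=\infty$, then $\deg u=m$ and $\deg(zu-c)=m+2$.
* If $u$ has a pole at $z=\infty$, then $G(u)$ is finite there. So $\deg u>m=\deg(zu-c)$.

Both cases are contradictory.

**Example 6.4 (the Tate modules of the pure constituents do not suffice).** Let $K=\mathbb F_q(\pi)$ and
$$\tau e_1=e_1-\pi e_2,\qquad\tau e_2=\pi^{-1}z\,e_1.$$
By $z$‑adic iteration there is $y\in\pi S$ with
$$y\,(1+\pi^{-1}z\,\sigma y)=-\pi.\tag{8}$$
Put $f=e_1+ye_2$ and $\epsilon=1+\pi^{-1}z\,\sigma y\in S^\times$. Then
$$\tau f=\epsilon f,\qquad\tau e_2=\pi^{-1}z f+z\epsilon^{-1}e_2.$$
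Thus $M_\infty$ is an extension of two rank‑one isocrystals of good reduction. Their Tate modules are unramified by Proposition 3.1(b). Yet $M$ has bad reduction by Lemma 6.1.

Moreover $M$ is simple. Otherwise $y\in K(z)$, again by Lemma 6.1. If $y$ vanishes at $z=\infty$, then so does the left side of (8). If it does not, the left side has a pole there. Both are impossible.
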